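\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=24 true cm, totalwidth=15 true cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\sdim}{\sigma\text{-}\dim}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ks}{$k$-$\s$}

\title{Noether normalization and embedding theorems for systems of algebraic difference equations}
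\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the difference dimension $d$ of a system of ordinary or partial algebraic difference equations governs the number of unknowns needed to describe its sequence solutions. Over a base field such as $\C(x)$ with the shift, every finitely generated difference algebra is, up to a shift, integral over a difference subalgebra with $\lfloor d\rfloor+1$ generators, and $\lfloor 2d\rfloor+1$ elements suffice to separate its solutions. For ordinary equations with constant coefficients, we prove the embedding theorem under a condition on the periodic solutions. This is the algebraic counterpart of the Lindenstrauss--Tsukamoto conjecture, which is false in the topological category. The first bound is optimal, and so is the factor $2$ in the second.
\end{abstract}

\section*{Introduction}

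Two classical theorems explain what the dimension of an affine variety is good for. A variety of dimension $d$ has a finite morphism to $\A^d$, and it has a finite injective morphism to $\A^{2d+1}$. The number of coordinates in which the variety happens to be given plays no role.

In \cite{Wi}, M.~Wibmer attached a dimension to the solution set of a system of algebraic difference equations in the ring of sequences, and more generally to every finitely $\s$-generated difference algebra. This \emph{$\s$-dimension} is the average number of degrees of freedom per time step. It is a real number and it is defined in the presence of zero divisors, where the difference transcendence degree is not available. He established its formal properties and proposed to extend the theory to several commuting endomorphisms. The purpose of this article is to show that the two classical theorems have counterparts for this dimension.

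Let us look at an example. Consider the system
\begin{equation}\label{eq:intro}
y_j\,\s^s(y_l)=0\qquad(1\leq j,l\leq N,\quad 1\leq s\leq 2N).
\end{equation}
In a difference field it has only the zero solution. Its sequence solutions are the sequences of vectors in $N$-space in which any two non-zero terms are more than $2N$ steps apart. Each single term is unconstrained, so $N$ coordinates are needed to describe it. On the other hand, the $\s$-dimension is $\frac{N}{2N+1}<\frac12$. Our results show that this inequality is what matters: there is one difference polynomial $\f$ such that a solution $a$ is determined, apart from a bounded initial segment, by the scalar sequence $\f(a)$.

In general, let $k$ be a field with $m$ commuting endomorphisms $\s_1,\ldots,\s_m$ that satisfy no polynomial identity. In characteristic zero this just means that the monomials $\s^\gamma$ $(\gamma\in\N^m)$ are distinct on $k$. Let $R$ be any finitely $\s$-generated \ks-algebra and let $d=\sdim(R)$. We prove:
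\begin{itemize}
\item \emph{Normalization} (Theorem \ref{theo:noether}). If $n>d$, there are $\f_1,\ldots,\f_n\in R$ and $\tau\in\N^m$ such that $\s^\tau(R)$ is integral over $k\{\f_1,\ldots,\f_n\}$. This is impossible if $n<d$.
\item \emph{Embedding} (Theorem \ref{theo:embedding}). If $n>2d$, one can also arrange that every solution is determined, from the index $\tau$ on, by the values of $\f_1,\ldots,\f_n$ on it.
\end{itemize}
No irreducibility, reducedness or finite presentation is assumed. If the $\s_i$ are invertible, the shift $\tau$ disappears, and the second statement says that every system is equivalent to one in $\lfloor2d\rfloor+1$ unknowns. The same method shows that every finite system in $N$ unknowns is equivalent to $N+1$ equations, which is the analog of a theorem of Kronecker.

If $\s$ is the identity on $k$, periodic solutions are a further obstruction. For $m=1$ we show that there is no other one. Let $\Per_p$ be the variety of solutions of period $p$. If
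\begin{equation}\label{eq:LT}
d<\tfrac n2\qquad\text{and}\qquad \tfrac1p\dim\Per_p<\tfrac n2\quad\text{for all }p\geq1,
\end{equation}
then $n$ difference polynomials with constant coefficients separate the solutions, apart from a bounded initial segment (Theorem \ref{theo:constant}).

The closest earlier results in algebra concern fields and integral domains. Cohn's primitive element theorem \cite{Co} generates a finitely generated $\s$-algebraic field extension by one element, up to a shift, over a base field like ours. See \cite{Po19} for a generalization. Pogudin's differential analog of Noether normalization \cite{Po18} maps an irreducible differential variety onto an affine space. Its conclusion is surjectivity rather than integrality. We are not aware of earlier normalization or embedding theorems for arbitrary difference algebras.

The embedding theorem has a well-known model in topological dynamics, where Gromov's mean dimension \cite{Gr} takes the place of the $\s$-dimension. Following Lindenstrauss \cite{Li}, Gutman and Tsukamoto \cite{GT} proved that a minimal system of mean dimension less than $\frac n2$ embeds into the shift on $([0,1]^n)^\Z$. Lindenstrauss and Tsukamoto \cite{LT14} conjectured that the analog of (\ref{eq:LT}) suffices for an arbitrary system. This is true for finite-dimensional systems \cite{Gu}, but Dranishnikov and Levin \cite{DL} found a counterexample in general. Theorem~\ref{theo:constant} shows that the algebraic version is true. The topological proofs use markers and partitions of unity, which have no polynomial substitutes. We use instead the classical method of generic projection, as in the proofs of Takens' theorem in \cite{SYC}. The new point is to find a finite part of a solution on which the equations outnumber the degrees of freedom.

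Here is an outline of the article. Section \ref{sec:dim} fixes the notation. In Section \ref{sec:generic} we prove an inequality for generic linear difference operators. Section \ref{sec:norm} deduces the normalization and embedding theorems from it. Constant coefficients are treated in Section \ref{sec:constant}. The last section discusses to what extent the bounds are optimal.

\section{The difference dimension}\label{sec:dim}

\subsection{Notation}

Fix $m\geq1$. A \emph{$\s$-ring} is a commutative ring with commuting endomorphisms $\s_1,\ldots,\s_m$. For $\gamma\in\N^m$ we write $\s^\gamma=\s_1^{\gamma_1}\cdots\s_m^{\gamma_m}$. Throughout, $k$ is a $\s$-field and $K$ is an algebraically closed field containing $k$. Intervals are intervals of integers, and $\mathbf 1=(1,\ldots,1)$.

Let $f=(f_1,\ldots,f_q)$ be a tuple in a non-zero \ks-algebra $R$. We write $k\{f\}$ for the \ks-subalgebra and $[f]$ for the $\s$-ideal generated by $f$. For a finite set $E\subseteq\N^m$ we put
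$$k[f;E]=k[\s^\gamma(f_l)\mid\gamma\in E,\ 1\leq l\leq q],\qquad D_f(i)=\dim k\big[f;[0,i)^m\big].$$

If $R=k\{y_1,\ldots,y_N\}/[F]$, a morphism of $k$-algebras $a\colon R\to K$ is the same thing as an array $(a_\gamma)_{\gamma\in\N^m}$ of vectors in $K^N$ that satisfies all transforms of the equations $F$. We call it a \emph{sequence solution} of $F$. For $\f\in R$ we write $\f(a)$ for the array $(a(\s^\gamma\f))_\gamma$.

\subsection{Dimension}

The Krull dimension of a $k$-algebra with a finite generating set is the largest size of an algebraically independent subset of that set \cite[Prop.~2.1]{Wi}. Applying $\s^\gamma$ to a non-trivial algebraic relation over $k$ gives another one. Therefore
\begin{equation}\label{eq:subadd}
\dim k[f;E\cup E']\leq\dim k[f;E]+\dim k[f;E'],\qquad \dim k[f;\gamma+E]\leq\dim k[f;E].
\end{equation}

\begin{lemma}\label{lemma:dim}
The limit $d(f)=\lim_{i\to\infty}D_f(i)/i^m$ exists. If $g=(g_1,\ldots,g_n)$ is another tuple and the elements $\s^\tau(f_l)$ are integral over $k\{g\}$ for some $\tau$, then $d(f)\leq d(g)\leq n$.
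\end{lemma}
\begin{proof}
By (\ref{eq:subadd}) we have $D_f(i)\leq\lceil i/b\rceil^mD_f(b)$ for all $b\geq1$. So the limit exists and equals $\inf_bD_f(b)/b^m$.

Choose $u$ such that the $\s^\tau(f_l)$ are integral over $k[g;[0,u)^m]$. Then every element of $k[f;\tau+[0,i)^m]$ is integral over $k[g;[0,i+u)^m]$. Only $O(i^{m-1})$ points of $[0,i)^m$ lie outside $\tau+[0,i)^m$. Hence $D_f(i)\leq D_g(i+u)+O(i^{m-1})$. Finally, $D_g(i)\leq ni^m$.
\end{proof}

In particular, $d(f)$ only depends on $k\{f\}$, and we set $\sdim(k\{f\})=d(f)$. For $m=1$ this is the definition of \cite{Wi}.

\begin{defi}
The $\s$-field $k$ is \emph{non-degenerate} if no non-zero $\s$-polynomial in one variable over $k$ vanishes on all of $k$.
\end{defi}

By induction, the same then holds for $\s$-polynomials in several variables. The following observation is classical.

\begin{lemma}
If $k$ has characteristic zero and the maps $\s^\gamma\colon k\to k$ are pairwise distinct, then $k$ is non-degenerate.
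\end{lemma}
\begin{proof}
Let $\gamma_1,\ldots,\gamma_s$ be distinct. By linear independence of characters, there are $\lambda_1,\ldots,\lambda_s\in k$ with $\det(\s^{\gamma_i}(\lambda_j))\neq0$. So the vectors $(\s^{\gamma_i}(\lambda))_i$ with $\lambda\in\sum_j\Z\lambda_j$ are Zariski dense in $k^s$.
\end{proof}

Thus $\C(x_1,\ldots,x_m)$ with the shifts $x_i\mapsto x_i+1$ is non-degenerate. So is $\C(x)$ with a Mahler operator, or with $x\mapsto qx$ for $q\in\C^\times$ not a root of unity.

\section{Generic linear difference operators}\label{sec:generic}

Let $f=(f_1,\ldots,f_q)$ be a tuple in $R$, let $b,n\geq1$ and put $W=[0,2b-1)^m$. To a family $c=(c_{j,l,\omega})$ of elements of $k$ we attach the elements
\begin{equation}\label{eq:phi}
\f_j=\sum_{l=1}^q\sum_{\omega\in W}c_{j,l,\omega}\,\s^\omega(f_l)\qquad(1\leq j\leq n).
\end{equation}
The next theorem says that for generic $c$ the size of $f$ is controlled by the size of $\f$. Valuations may have any rank and are written multiplicatively.

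\begin{theo}\label{theo:key}
Assume that $D_f(b)<nb^m$. Then there are $\tau\in\N^m$, a finite set $\Gamma\subseteq\N^m$ and a non-zero $\s$-polynomial $P$ over $k$ with the following property. If $P(c)\neq0$, then
$$\max_l|\chi(\s^\tau f_l)|\ \leq\ \max_{\gamma\in\Gamma,\ j}|\chi(\s^\gamma\f_j)|$$
for every morphism of $k$-algebras $\chi\colon R\to L$ to a field $L$ and every valuation $|\cdot|$ on $L$ that is trivial on $k$.
\end{theo}
\begin{proof}
Put $D=D_f(b)$ and $\theta=nb^m$. As $D<\theta$, we can choose $\rho\in\N$ with
\begin{equation}\label{eq:rho}
D^{\rho+1}(2\rho+3)^m<\theta^{\rho+1}.
\end{equation}
Let $\beta_0=(\rho+1)\mathbf 1$. For $0\leq s\leq\rho+1$, let $B_s\subseteq\N^m$ be the ball of radius $s$ around $\beta_0$ in the maximum norm. The cubes $C_\beta=b\beta+[0,b)^m$ partition $\N^m$. For $\beta\in B_\rho$, the translates $C'_\beta=C_\beta-(b-1)\mathbf 1$ are disjoint subsets of $\N^m$, and
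\begin{equation}\label{eq:window}
C_\beta\ \subseteq\ \gamma+W\ \subseteq\bigcup_{\|\beta'-\beta\|_\infty\leq1}C_{\beta'}\qquad\text{for all }\gamma\in C'_\beta.
\end{equation}
We set $\tau=b\beta_0$ and $\Gamma=\bigcup_{\beta\in B_\rho}C'_\beta$.

\medskip

As the first step, we construct $P$. Let $\A^M$ be the affine space over $k$ with coordinates $Z_{\gamma,j,l,\omega}$, where $\gamma\in\Gamma$ and $j,l,\omega$ are as in (\ref{eq:phi}). Call a pair $(s,T)$ with $0\leq s\leq\rho$ and $T\subseteq B_{s+1}$ \emph{overdetermined} if
$$D\,|T|<\theta\,|T\cap B_s|.$$
Fix such a pair and put
$$E=\bigcup_{\beta\in T}C_\beta,\qquad S=\bigcup_{\beta\in T\cap B_s}C'_\beta.$$
By (\ref{eq:subadd}), $\dim k[f;E]\leq D|T|<n|S|$.

For $\gamma\in S$, let $v_\gamma$ be the vector whose entry with index $(l,\omega)$ is $\s^{\gamma+\omega}(f_l)$ if $\gamma+\omega\in E$, and is zero otherwise. On the open subset of $\operatorname{Spec}k[f;E]$ where no $v_\gamma$ is the zero vector, these vectors define a morphism to $\prod_{\gamma\in S}\P^{q|W|-1}$. Let $Y$ be the closure of its image. Then $\dim Y<n|S|$.

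Consider the subvariety of $Y\times\A^M$ consisting of the points $((x_\gamma)_\gamma,Z)$ with
\begin{equation}\label{eq:incidence}
\sum_{l,\omega}Z_{\gamma,j,l,\omega}\,x_{\gamma,l,\omega}=0\qquad(\gamma\in S,\ 1\leq j\leq n).
\end{equation}
For a fixed point of $Y$, these are $n|S|$ non-zero linear equations in disjoint sets of variables. So the subvariety has dimension less than $M$, and some non-zero polynomial $P_{s,T}\in k[Z]$ vanishes on its image in $\A^M$.

Let $P$ be the product of the finitely many $P_{s,T}$. We regard it as a $\s$-polynomial by reading $Z_{\gamma,j,l,\omega}$ as the $\gamma$-th transform of a $\s$-variable with index $(j,l,\omega)$.

\medskip

Now assume that $P(c)\neq0$ and that the inequality fails for some $\chi$. Let $\mu$ denote its right-hand side. Call $\beta\in B_{\rho+1}$ \emph{active} if $|\chi(\s^\gamma f_l)|>\mu$ for some $\gamma\in C_\beta$ and some $l$. Let $t_s$ be the number of active elements of $B_s$. By assumption $\beta_0$ is active, so $t_0=1$.

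If we had $Dt_{s+1}\geq\theta t_s$ for all $s\leq\rho$, then $\theta^{\rho+1}\leq D^{\rho+1}t_{\rho+1}$, contrary to (\ref{eq:rho}). So there is an $s\leq\rho$ such that $(s,T)$ is overdetermined, where $T$ is the set of active elements of $B_{s+1}$. We use the notation introduced above for this pair.

Let $\gamma\in S$. By the first inclusion in (\ref{eq:window}), a largest entry $\lambda_\gamma$ of $\chi(v_\gamma)$ satisfies $|\lambda_\gamma|>\mu$. By the second inclusion, every $\gamma+\omega\notin E$ with $\omega\in W$ lies in a cube $C_{\beta'}$ with $\beta'\in B_{s+1}$ not active. Hence $|\chi(\s^{\gamma+\omega}f_l)|\leq\mu$ for these $\omega$. Since also $|\chi(\s^\gamma\f_j)|\leq\mu$, we obtain
$$\Big|\sum_{l,\omega}\s^\gamma(c_{j,l,\omega})\,\chi(v_{\gamma,l,\omega})\Big|\leq\mu<|\lambda_\gamma|.$$

Let $x_\gamma$ be the image of $\chi(v_\gamma)/\lambda_\gamma$ over the residue field of $L$. It is a non-zero vector. The vectors $\chi(v_\gamma)$ define an $L$-point of $Y$, and $Y$ is given by multihomogeneous equations over $k$. So $(x_\gamma)_\gamma$ is a point of $Y$ as well. By the last display, it satisfies (\ref{eq:incidence}) with $Z_{\gamma,j,l,\omega}=\s^\gamma(c_{j,l,\omega})$. Thus $P(c)=0$, a contradiction.
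\end{proof}

We will use the theorem in the following form.

\begin{cor}\label{cor:key}
In the situation of Theorem \ref{theo:key}, let $P(c)\neq0$. Then, for all $l$ and all $\gamma\in\N^m$,
\begin{enumerate}
\item[(i)] $\s^{\tau+\gamma}(f_l)$ is integral over $k\{\f_1,\ldots,\f_n\}$, and
\item[(ii)] $\s^{\tau+\gamma}(f_l)\in\sqrt{[\f_1,\ldots,\f_n]}$.
\end{enumerate}
\end{cor}
\begin{proof}
Both properties are preserved by the $\s_i$, so we may assume $\gamma=0$. Put $x=\s^\tau(f_l)$ and $B=k\{\f_1,\ldots,\f_n\}$.

For (ii), apply the theorem to the residue field of a prime ideal containing $[\f_1,\ldots,\f_n]$, with the trivial valuation.

For (i), suppose that $x$ is not integral over $B$. Let $B'$ be the subring of the localization $R_x$ generated by the image of $B$ and $x^{-1}$. If $x^{-1}$ were a unit of $B'$, clearing denominators would give a monic equation for $x$ over $B$. So $x^{-1}$ lies in a maximal ideal $\mathfrak m$ of $B'$. A minimal prime $\mathfrak p\subseteq\mathfrak m$ is the contraction of a prime of $R_x$ \cite[Ch.~II, \S2.6, Prop.~16]{Bo}. Let $L$ be the residue field of that prime, and choose a valuation ring of $L$ dominating $(B'/\mathfrak p)_{\mathfrak m}$. The resulting map $\chi\colon R\to L$ satisfies $|\chi(B)|\leq1<|\chi(x)|$. This contradicts the theorem.
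\end{proof}

\section{Normalization and embedding}\label{sec:norm}

In this section $k$ is non-degenerate and $R=k\{f\}$ is a finitely $\s$-generated \ks-algebra of $\s$-dimension $d$.

\subsection{Noether normalization}

\begin{theo}\label{theo:noether}
Let $n>d$ be an integer. Then there are $\f_1,\ldots,\f_n\in R$ and $\tau\in\N^m$ such that every element of $\s^\tau(R)$ is integral over $k\{\f_1,\ldots,\f_n\}$. The $\f_j$ can be chosen as $k$-linear combinations of transforms of the given generators.

Conversely, if such elements exist for some integer $n$, then $n\geq d$.
\end{theo}
\begin{proof}
For large $b$ we have $D_f(b)<nb^m$. As $k$ is non-degenerate, there is a $c$ with $P(c)\neq0$. By Corollary \ref{cor:key}~(i), every element of $k\{\s^\tau f\}$ is integral over $k\{\f_1,\ldots,\f_n\}$, and this ring contains $\s^\tau(R)$. The converse is Lemma \ref{lemma:dim}.
\end{proof}

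So if $d$ is not an integer, the least possible $n$ is exactly $\lceil d\rceil$. In fact, normalization determines $d$ itself.

\begin{cor}
Let $n(\ell)$ be the least number of elements for which the conclusion of Theorem~\ref{theo:noether} holds when $\s_1,\ldots,\s_m$ are replaced by their $\ell$-th powers. Then $\ell^md\leq n(\ell)\leq\ell^md+1$.
\end{cor}
\begin{proof}
For the new endomorphisms, $k$ is still non-degenerate and $R$ is generated by the $\s^\gamma(f_l)$ with $\gamma\in[0,\ell)^m$. So its dimension is $\lim_i D_f(\ell i)/i^m=\ell^md$.
\end{proof}

\subsection{The embedding theorem}

\begin{theo}\label{theo:embedding}
Let $n>2d$ be an integer. Then $\f_1,\ldots,\f_n$ and $\tau$ in Theorem \ref{theo:noether} can be chosen with the following additional property. If two morphisms of $k$-algebras from $R$ to a field agree on $k\{\f_1,\ldots,\f_n\}$, then they agree on $\s^\tau(R)$.
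\end{theo}
\begin{proof}
Define $\delta\colon R\to R\otimes_kR$ by $\delta(r)=r\otimes1-1\otimes r$. This map is $k$-linear and commutes with the $\s_i$. The algebra $k[\delta f;E]$ is contained in $k[f;E]\otimes_kk[f;E]$, so $D_{\delta f}(b)\leq2D_f(b)$.

Choose $b$ with $2D_f(b)<nb^m$ and apply Theorem \ref{theo:key} to both $f$ and $\delta f$. Choose $c$ such that neither of the two resulting $\s$-polynomials vanishes at $c$, and let $\tau$ dominate both resulting shifts. The elements that (\ref{eq:phi}) attaches to $\delta f$ are the $\delta\f_j$. So Corollary \ref{cor:key} gives the integrality, and also
\begin{equation}\label{eq:delta}
\delta(\s^{\tau+\gamma}f_l)\in\sqrt{[\delta\f_1,\ldots,\delta\f_n]}\qquad\text{for all }l\text{ and }\gamma.
\end{equation}
Two morphisms as in the statement define a morphism from $R\otimes_kR$ to a field that kills $[\delta\f_1,\ldots,\delta\f_n]$. By (\ref{eq:delta}) they agree on $k\{\s^\tau f\}$.
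\end{proof}

In terms of equations, two sequence solutions $a,a'$ with $\f_j(a)=\f_j(a')$ for all $j$ satisfy $a_\gamma=a'_\gamma$ for all $\gamma\in\tau+\N^m$. The shift is harmless for two-sided sequences.

\begin{cor}\label{cor:inversive}
Let $R^*$ be a \ks-algebra. Assume that the $\s_i$ are bijective on $k$ and on $R^*$, and that $R^*$ is generated as a $k$-algebra by the $\s^\gamma(f_l)$ with $\gamma\in\Z^m$. Put $d=\sdim(k\{f\})$.
\begin{enumerate}
\item[(i)] If $n>d$, there are $\f_1,\ldots,\f_n$ such that $R^*$ is integral over $B^*=k[\s^\gamma\f_j\mid\gamma\in\Z^m,\ 1\leq j\leq n]$.
\item[(ii)] If $n>2d$, they can be chosen such that, in addition, restriction is a bijection $\operatorname{Hom}_k(R^*,K)\to\operatorname{Hom}_k(B^*,K)$ for every $K$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply $\s^{\gamma-\tau}$, for $\gamma\in\Z^m$, to the integral equations for the $\s^\tau(f_l)$ and to (\ref{eq:delta}). This gives (i) and the injectivity in (ii). The map in (ii) is surjective because $R^*$ is integral over $B^*$ and $K$ is algebraically closed.
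\end{proof}

Thus the two-sided solutions of any system correspond bijectively, by a linear change of unknowns, to those of a (possibly infinite) system in $\lfloor2d\rfloor+1$ unknowns. Geometrically, $\operatorname{Spec}R^*\to\operatorname{Spec}B^*$ is a universal homeomorphism. We do not claim that $R^*=B^*$.

\subsection{The number of equations}

\begin{cor}
Let $F\subseteq k\{y_1,\ldots,y_N\}$ be finite. Then there are $g_1,\ldots,g_{N+1}\in[F]$ and $\tau\in\N^m$ with $\s^\tau(F)\subseteq\sqrt{[g_1,\ldots,g_{N+1}]}$. If the $\s_i$ are bijective on $k$, then $F$ and $\{g_1,\ldots,g_{N+1}\}$ have the same solutions indexed by $\Z^m$.
\end{cor}
\begin{proof}
By Lemma \ref{lemma:dim}, $\sdim(k\{F\})\leq N$. Apply Corollary \ref{cor:key}~(ii) to the tuple $F$ with $n=N+1$.
\end{proof}

\section{Equations with constant coefficients}\label{sec:constant}

In this section $m=1$ and $k$ is an infinite field on which $\s$ is the identity. The argument of Section \ref{sec:generic} breaks down here, because the same equation is imposed at every position. If a block of a solution occurs twice, its second occurrence imposes no new condition. We will show that such repetitions reduce the number of degrees of freedom at least in proportion to the number of conditions, unless the solution is locally periodic with a small period.

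\subsection{Words and periodic solutions}

Let $F\subseteq k\{y_1,\ldots,y_N\}$ be an arbitrary set with $1\notin[F]$, and let $d$ be the $\s$-dimension of $k\{y\}/[F]$. A \emph{letter} is an element of $K^N$. Let $X_\ell\subseteq\A^{N\ell}$ be the variety defined by $[F]\cap k[y,\ldots,\s^{\ell-1}(y)]$. We think of its points as words of length $\ell$ and put $D(\ell)=\dim X_\ell$. Then $D(\ell)/\ell\to d$.

As $[F]$ is a $\s$-ideal, a block of $\ell$ consecutive letters of a word in $X_L$ lies in $X_\ell$. In particular, it generates a field of transcendence degree at most $D(\ell)$ over $k$.

For a word $x$ of length $p$, let $x^\infty$ denote its periodic continuation. Let $\Per_p\subseteq\A^{Np}$ be the variety of those $x$ for which $x^\infty$ is a solution of $F$. Let $\Per_{p,\ell}$ be the variety of those $x$ for which the first $\ell$ letters of $x^\infty$ form a word in $X_\ell$. These varieties decrease with $\ell$ and their intersection is $\Per_p$. Hence
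\begin{equation}\label{eq:stab}
\Per_{p,\ell}=\Per_p\qquad\text{for all sufficiently large }\ell.
\end{equation}
We put
$$d^+=\max\Big\{d,\ \sup_{p\geq1}\tfrac1p\dim\Per_p\Big\},$$
where $\dim\emptyset=-\infty$. Since $\dim\Per_p\leq D(p)$, the supremum is attained whenever it exceeds $d$. So condition (\ref{eq:LT}) is equivalent to $n>2d^+$.

\begin{theo}\label{theo:constant}
Let $n>d^+$ be an integer. Then there are $\f=(\f_1,\ldots,\f_n)\in k\{y\}^n$ and $t\in\N$ with the following properties, for every $K$ and every $i\geq t$.
\begin{enumerate}
\item[(i)] As $a$ runs through the sequence solutions of $F$ with a prescribed value of $\f(a)$, the letter $a_i$ takes only finitely many values.
\item[(ii)] If $n>2d^+$, it takes at most one value.
\end{enumerate}
\end{theo}

For the system (\ref{eq:intro}) we have $D(\ell)=N\lceil\frac{\ell}{2N+1}\rceil$ and $\dim\Per_p=N\lfloor\frac{p}{2N+1}\rfloor$. So $d^+<\frac12$, and (ii) applies with $n=1$.

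\subsection{Counting degrees of freedom}

Fix $r\geq2$ and assume that
$$d^+<\nu:=n\big(1-\tfrac1r\big).$$
We choose constants in the following order.
\begin{itemize}
\item Real numbers $\alpha,\beta$ with $d<\alpha<\beta<\nu$, and $C\geq0$ with $D(\ell)\leq\alpha\ell+C$ for all $\ell$.
\item An integer $p_0\geq2$ with $(\nu-\beta)p_0>2rC$.
\item An integer $w\geq5p_0$ with $\alpha(w-1)\geq C$ and $\Per_{p,w}=\Per_p$ for all $p<p_0$. This is possible by (\ref{eq:stab}).
\item An integer $\Lambda\geq1$ with $\alpha(\Lambda+w)\leq\beta\Lambda$.
\end{itemize}
Put $t=\Lambda+w-1$ and $L=t+\Lambda+w$.

Consider words $a^1,\ldots,a^r\in X_L(K)$, with letters $a^s_h$ for $0\leq h<L$. A \emph{position} is an integer $i\in[0,L-w]$. The \emph{window} of $a^s$ at position $i$ is $u^s_i=(a^s_i,\ldots,a^s_{i+w-1})$. We call a position $i$ \emph{split} if $u^1_i,\ldots,u^r_i$ are pairwise distinct. We call the tuple $(a^1,\ldots,a^r)$ \emph{admissible} if
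\begin{itemize}
\item at every position that is not split, the $r$ windows are equal, and
\item the letters $a^1_t,\ldots,a^r_t$ are not all equal.
\end{itemize}
For a set $S$ of positions, let $V(S)=\{u^s_i\mid i\in S,\ 1\leq s\leq r\}$. This is a set, so repeated windows are counted only once.

We need the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. It implies that if two blocks with periods $p$ and $p'$ overlap in at least $p+p'$ letters, then their union has period $\gcd(p,p')$. The bookkeeping of old and new windows in the following proof is in the spirit of Lempel and Ziv \cite{LZ}.

\begin{prop}\label{prop:count}
For every admissible tuple there is a non-empty interval $S$ of split positions such that $V=V(S)$ satisfies $\trdeg_kk(V)<\nu|V|$.
\end{prop}
\begin{proof}
The $w$ positions in $S_0=[\Lambda,t]$ are split, because their windows contain the letter with index $t$.

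\medskip

\emph{Case 1: $|V(S_0)|<p_0$.} Fix $s$. Two of the windows of $a^s$ at the positions in $[\Lambda,\Lambda+p_0)$ are equal. So $a^s$ has a period less than $p_0$ on the indices $[\Lambda+p_0,\Lambda+w)$. Similarly, the positions in $[\Lambda+2p_0,\Lambda+3p_0)$ show that it has a period less than $p_0$ on $[\Lambda+3p_0,\Lambda+2p_0+w)$. These two intervals overlap in $w-3p_0\geq2p_0$ indices. Hence $a^s$ has a period less than $p_0$ on $[\Lambda+p_0,\Lambda+2p_0+w)$.

Take $S=[\Lambda+p_0,\Lambda+2p_0)$. For each $s$, the windows $u^s_i$ with $i\in S$ are the initial words of length $w$ of all the shifts of one periodic sequence, whose period is less than $p_0$. As $w\geq2p_0$, distinct sequences with periods less than $p_0$ have distinct initial words of length $w$. So $V$ is in bijection with a disjoint union of periodic orbits.

An orbit with $p$ elements is the orbit of $x^\infty$ for some $x\in\Per_{p,w}=\Per_p$. Its windows generate the field $k(x)$, and $\trdeg_kk(x)\leq\dim\Per_p<\nu p$. Summing over the orbits gives the claim.

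\medskip

\emph{Case 2: $|V(S_0)|\geq p_0$.} Let $S=[i_0,i_1]$ be the maximal interval of split positions containing $S_0$. Then $|S|\geq w$ and $|V|\geq p_0$. By the choice of $p_0$, it suffices to show that
\begin{equation}\label{eq:goal}
\trdeg_kk(V)\leq\beta|V|+2rC.
\end{equation}

Call $i\in S$ \emph{old} for $a^s$ if $u^s_i=u^{s'}_{i'}$ for some $s'$ and some $i'\in S$ with $i'<i$. Otherwise call it \emph{new} for $a^s$. Let $N_s$ be the number of new positions for $a^s$. Since all positions in $S$ are split,
$$N_1+\ldots+N_r=|V|.$$

The field $k(V)$ is generated by the letters $a^s_h$ with $i_0\leq h<i_1+w$. If such a letter lies in a window of $a^s$ at an old position, then it equals one of these letters with a smaller index $h$. We call the remaining letters \emph{fresh}. By induction on $h$, the fresh letters generate $k(V)$.

For a fresh letter $a^s_h$, all positions in $S\cap(h-w,h]$ are new for $a^s$. So they belong to a single maximal run of consecutive new positions. Consider such a run, of length $\lambda$, and let $\kappa\in\{0,1,2\}$ be the number of endpoints of $S$ that it contains. The fresh letters belonging to it are consecutive, and their number is
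$$\max\{\lambda+(\kappa-1)(w-1),\,0\}.$$
Since $D(\ell)\leq\alpha\ell+C$ and $\alpha(w-1)\geq C$, their transcendence degree is at most
\begin{equation}\label{eq:runs}
\alpha\lambda\ \ \text{ if }\kappa=0,\qquad\alpha\lambda+C\ \ \text{ if }\kappa=1,\qquad\alpha(\lambda+w-1)+C\ \ \text{ if }\kappa=2.
\end{equation}
If $a^s$ has an old position, then $\kappa=2$ does not occur for $a^s$. In that case its fresh letters contribute at most $\alpha N_s+2C$.

Suppose first that $|S|\geq\Lambda$. A word $a^s$ without old positions has $N_s=|S|$. It contributes at most $\alpha(N_s+w)+C\leq\beta N_s+C$, by the choice of $\Lambda$. Summing over $s$ gives (\ref{eq:goal}).

Suppose now that $|S|<\Lambda$. Then $S$ contains neither $0$ nor $L-w$, so $i_0-1$ and $i_1+1$ are positions. They are not split, so the $r$ windows agree at each of them. Hence $a^s_h=a^1_h$ for all $s$ and all $h$ in the two margins $[i_0,i_0+w-1)$ and $(i_1,i_1+w)$.

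If some word has an old position, renumber the words so that $a^1$ has one. For $s\geq2$ we discard the fresh letters of $a^s$ in the margins. By induction on $(h,s)$ in lexicographic order, the remaining fresh letters still generate $k(V)$. For $s\geq2$, every run of length $\lambda$ now has $\max\{\lambda-w+1,0\}$ letters, as in the case $\kappa=0$. So $a^s$ contributes at most $\alpha N_s$. If $a^1$ has an old position, the total is at most $\alpha|V|+2C$.

Otherwise no word has an old position, and $|V|=r|S|$. Then $a^1$ contributes at most $\alpha(|S|+w-1)+C$, and each other word contributes at most $\alpha(|S|-w+1)+C$. As $r\geq2$, the total is at most $\alpha|V|+rC$. This proves (\ref{eq:goal}) in all cases.
\end{proof}

\subsection{Proof of Theorem \ref{theo:constant}}

\begin{lemma}\label{lemma:generic}
There are polynomials $\f_1,\ldots,\f_n\in k[y,\ldots,\s^{w-1}(y)]$ such that, for every $K$, no admissible tuple satisfies
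\begin{equation}\label{eq:collide}
\f_j(u^1_i)=\ldots=\f_j(u^r_i)\qquad\text{for all }j\text{ and all positions }i.
\end{equation}
\end{lemma}
\begin{proof}
Let $\A^M$ be the space of $n$-tuples of polynomials of degree at most $rL$ on $\A^{Nw}$. By Chevalley's theorem, the tuples $\f$ for which some admissible tuple satisfies (\ref{eq:collide}) form a constructible subset of $\A^M$. It is defined over $k$, independently of $K$. As $k$ is infinite, it suffices to show that it does not contain the generic point.

Suppose that (\ref{eq:collide}) holds for an admissible tuple and for polynomials whose coefficient vector $c\in K^M$ is algebraically independent over $k$. Let $S$ and $V$ be as in Proposition \ref{prop:count}. Consider the equivalence relation on $V$ generated by $u^s_i\sim u^{s'}_i$ for $i\in S$. Every class has at least $r$ elements, and every $\f_j$ is constant on each class.

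Since $|V|\leq rL$, polynomials of degree at most $rL$ take arbitrary values on $V$. So being constant on the classes imposes at least $(1-\frac1r)|V|$ independent linear conditions over $k(V)$ on the coefficients of each $\f_j$. Therefore
$$M\leq\trdeg_kk(V,c)\leq\trdeg_kk(V)+M-\nu|V|<M,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:constant}]
Choose $r\geq2$ with $d^+<n(1-\frac1r)$, taking $r=2$ if $n>2d^+$. Let $\f$ be as in Lemma \ref{lemma:generic}. A shift of a solution is a solution, so it suffices to treat $i=t$.

If $r=2$, any two words in $X_L$ with different letters at index $t$ form an admissible pair. This proves (ii).

Suppose that (i) fails. Then the letter with index $t$ takes infinitely many values on some fiber of the morphism $X_L\to\A^{n(L-w+1)}$ that evaluates $\f$ on all windows. So it is non-constant on an irreducible component $Z$ of this fiber. At each position, the window is either constant on $Z$, or it takes pairwise distinct values on the tuples in a dense open subset of $Z^r$. Hence a general point of $Z^r$ is an admissible tuple satisfying (\ref{eq:collide}). This contradicts the lemma.
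\end{proof}

\subsection{An application to mean dimension}

Theorem \ref{theo:constant} yields the conjecture of Lindenstrauss and Tsukamoto for two classes of compact systems. We write $\mdim(Y)$ for the mean dimension of a subshift $Y$, and $\Fix_p(Y)$ for the set of points fixed by the $p$-th power of the shift.

\begin{cor}
Let $Y$ be either
\begin{enumerate}
\item[(a)] a closed shift-invariant subgroup of $((\R/\Z)^N)^\Z$, or
\item[(b)] a non-empty subshift of $\P^N(\C)^\Z$ defined by the translates of finitely many multihomogeneous equations.
\end{enumerate}
If $\mdim(Y)<\frac n2$ and $\dim\Fix_p(Y)<\frac{np}2$ for all $p\geq1$, then $Y$ embeds equivariantly into $([0,1]^n)^\Z$.
\end{cor}
\begin{proof}
Let $Y_\ell$ be the set of words of length $\ell$ that occur in $Y$. It is a compact group in case (a), and a projective variety in case (b) \cite[Lemma 2.1]{CWZZ}. Its topological dimension satisfies $\lim_\ell\dim(Y_\ell)/\ell=\mdim(Y)$. This is proved in \cite[Section 6]{LT19} for (a), and in \cite[Theorem~5]{CWZZ}, following Gromov, for (b).

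Realize the alphabet as a real affine variety: a product of unit circles in (a), and the Hermitian projections of rank one in (b). Let $F$ be the set of real $\s$-polynomials that vanish on $Y$. Then $X_\ell(\C)$ is the Zariski closure of $Y_\ell$.

In (a), the complexified alphabet is $(\C^\times)^N$. The varieties $X_\ell$ and $\Per_p$ lie in the algebraic subgroups cut out by the characters that cut out $Y_\ell$ and $\Fix_p(Y)$. In (b), the complexified alphabet is an open subset of $\P^N\times\P^N$, with real points $(x,\bar x)$. The varieties $X_\ell$ and $\Per_p$ lie in the products of $Y_\ell$ and of $\Fix_p(Y)$ with their complex conjugates.

In both cases $D(\ell)\leq\dim Y_\ell$ and $\dim\Per_p\leq\dim\Fix_p(Y)$, where the right-hand sides are topological dimensions. So $n>2d^+$. Applying Theorem \ref{theo:constant}~(ii), with $k=\R$, to all tails of two points of $Y$, we see that $\f\colon Y\to(\R^n)^\Z$ is injective. Since $Y$ is compact, $\f$ is an embedding, and after an affine rescaling it takes values in $([0,1]^n)^\Z$.
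\end{proof}

\section{Optimality of the bounds}

We take $m=1$ throughout this section. If $d$ is an integer, Theorem \ref{theo:noether} leaves two possibilities for the least $n$, namely $d$ and $d+1$. The first occurs for a $\s$-polynomial ring. The second occurs as well, even for integral domains.

\begin{ex}
Let $R=k\{y_1,\ldots,y_d\}\otimes_kk[z]$ with $\s(z)=z$. Then $\sdim(R)=d$. Suppose that $\s^\tau(R)$ is integral over $B=k\{\f_1,\ldots,\f_d\}$. Then $\sdim(B)=d$ by Lemma \ref{lemma:dim}. So the field of fractions of $B$ has $\s$-transcendence degree $d$ \cite[Prop.~3.1]{Wi}, and the $\f_j$ are $\s$-algebraically independent.

The element $z=\s^\tau(z)$ is algebraic over this field. Applying $\s$ to its minimal polynomial shows that the coefficients are fixed by $\s$. A rational function in the transforms of the $\f_j$ that is fixed by $\s$ lies in $k$, as one sees by considering a variable of highest order. So $z$ is algebraic over $k$, a contradiction.
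\end{ex}

The factor $2$ in Theorems \ref{theo:embedding} and \ref{theo:constant} cannot be lowered.

\begin{ex}
Consider the system $y_jz_l=0$ $(1\leq j,l\leq e)$ over any $\s$-field $k$. It has $d=e$, and also $d^+=e$ if $k$ is constant. Suppose that $\f_1,\ldots,\f_n$, of order less than $w$, determine the solutions from the index $\tau$ on.

Let $u,v$ be sequences in $K^e$ supported on $[\tau,\tau+i)$. Then $(u,0)$ and $(0,v)$ are solutions. The condition $\f(u,0)=\f(0,v)$ consists of at most $n(i+w)$ non-trivial polynomial equations in $2ei$ unknowns, and it holds for $u=v=0$. If $n<2e$ and $i$ is large, Krull's principal ideal theorem gives a non-zero solution. This is impossible, so $n\geq2d$.
\end{ex}

Finally, the hypothesis on $k$ in Section \ref{sec:norm} and the condition on periodic solutions in Section \ref{sec:constant} cannot be omitted.

\begin{ex}
Let $\s$ be the identity on $k$ and consider the system $\s(y_j)=y_j$ $(1\leq j\leq N)$. Then $d=0$ and $d^+=N$. The associated \ks-algebra is $k[y_1,\ldots,y_N]$ with $\s$ the identity. It is not integral over a subalgebra with fewer than $N$ generators, and fewer than $N$ polynomials never have only finite fibers on $\A^N$.
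\end{ex}

Two questions are left open. We do not know whether the finiteness in Theorem \ref{theo:constant}~(i) can be strengthened to integrality, and we do not know whether Theorem \ref{theo:constant} extends to several commuting endomorphisms with the same constants.

\begin{thebibliography}{CWZZ}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Commutative Algebra}, Chapters 1--7, Springer, 1989.

\bibitem[CWZZ]{CWZZ} E. Chen, Y. Wang, X. Zhang and X. Zhou, Mean dimension of projective subshifts defined by linear sections, arXiv:2612.32682.

\bibitem[Co]{Co} R. M. Cohn, \emph{Difference Algebra}, Interscience, 1965.

\bibitem[DL]{DL} A. Dranishnikov and M. Levin, A free $\Z$-action by isometries on a compact metric space which is not embeddable into a cubical shift, arXiv:2508.14628.

\bibitem[FW]{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

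\bibitem[Gr]{Gr} M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, \emph{Math. Phys. Anal. Geom.} 2 (1999), 323--415.

\bibitem[Gu]{Gu} Y. Gutman, Mean dimension and Jaworski-type theorems, \emph{Proc. Lond. Math. Soc.} 111 (2015), 831--850.

\bibitem[GT]{GT} Y. Gutman and M. Tsukamoto, Embedding minimal dynamical systems into Hilbert cubes, \emph{Invent. Math.} 221 (2020), 113--166.

\bibitem[LZ]{LZ} A. Lempel and J. Ziv, On the complexity of finite sequences, \emph{IEEE Trans. Inform. Theory} 22 (1976), 75--81.

\bibitem[Li]{Li} E. Lindenstrauss, Mean dimension, small entropy factors and an embedding theorem, \emph{Publ. Math. IH\'ES} 89 (1999), 227--262.

\bibitem[LT14]{LT14} E. Lindenstrauss and M. Tsukamoto, Mean dimension and an embedding problem: an example, \emph{Israel J. Math.} 199 (2014), 573--584.

\bibitem[LT19]{LT19} E. Lindenstrauss and M. Tsukamoto, Double variational principle for mean dimension, \emph{Geom. Funct. Anal.} 29 (2019), 1048--1109.

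\bibitem[Po18]{Po18} G. Pogudin, A differential analog of the Noether normalization lemma, \emph{Int. Math. Res. Not.} (2018); arXiv:1508.01943.

\bibitem[Po19]{Po19} G. Pogudin, Primitive element theorem for fields with commuting derivations and automorphisms, \emph{Selecta Math.} 25 (2019); arXiv:1812.11375.

\bibitem[SYC]{SYC} T. Sauer, J. A. Yorke and M. Casdagli, Embedology, \emph{J. Stat. Phys.} 65 (1991), 579--616.

\bibitem[Wi]{Wi} M. Wibmer, On the dimension of systems of algebraic difference equations, \emph{Adv. in Appl. Math.} 123 (2021), 102136.

\end{thebibliography}

\end{document}
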